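\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\vs}{\mathrm{vs}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nonabelian theta functions and equations of infinite order]{Nonabelian theta functions and\\ differential equations of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sato showed that theta constants obey local differential equations of infinite order in the modular variable. Kapranov has asked whether this phenomenon extends to nonabelian theta functions. In every genus at least three and at every level, we show that it does in rank two, and that it fails in higher rank. The main step is a removable singularity theorem for Hitchin's heat equation: a single-valued solution on the very stable locus extends to all stable bundles, except possibly for a pole of prescribed order along one explicit divisor.
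\end{abstract}

\maketitle

\section*{Introduction}

Theta constants are usually singled out by their modular transformation laws, which are global conditions. Sato \cite{sato} found that local conditions suffice, provided differential equations of infinite order are allowed. Suppose $\psi(z,\tau)$ solves the heat equation $\partial_z^2\psi=4\pi i\,\partial_\tau\psi$. Then the translation $z\mapsto z+1$ acts on the vector $(\psi,\partial_z\psi)|_{z=0}$ by
\[
\exp\begin{pmatrix}0&1\\ 4\pi i\,\partial_\tau&0\end{pmatrix}.
\]
The entries of this matrix, such as $\cosh\sqrt{4\pi i\,\partial_\tau}$, act on germs of holomorphic functions, because their symbols are entire of order $\frac12$. Periodicity in $z$ thus becomes a local equation in $\tau$.

The theory was developed by Sato--Kashiwara--Kawai \cite{skk}. Kapranov \cite{kap} has recently treated Riemann's theta constant by means of an orthosymplectic Lie superalgebra. In part F of his introduction he asks for the natural generality of the phenomenon, and he singles out nonabelian theta functions and their heat equations.

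We read the question as asking for three properties. A solution of the heat equation should be equivalent to finitely many functions of the modular variables. Moving the base point should act on these functions by local operators. Finally, finitely many of the resulting equations should cut out the theta functions.

A moduli space of bundles with fixed determinant has no translations and is simply connected, so there is no evident substitute for the period lattice. We use the fundamental group of the locus of very stable bundles.

Fix $g\geq 3$ and put $n=3g-3$. Let $B$ be a polydisc in Teichm\"uller space, and let $X\to B$ be the family of moduli spaces of stable bundles of rank $r$ with fixed determinant of degree $d$. Either $d=0$, or $(r,d)=(2,1)$. Let $\Theta_k$ be the theta bundle of level $k\geq1$, and let $\mathscr{S}\subset\Theta_k$ be the sheaf of local solutions of Hitchin's heat equation (\S\ref{sec:heat}). A \textit{nonabelian theta function} over an open set $U\subseteq B$ is a section of $\mathscr{S}$ on all of $X|_U$. These form a local system whose rank is the Verlinde number. Let $X^{\vs}\subset X$ be the very stable locus.

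\begin{thm}\label{thm:cauchy}
Let $r=2$, and let $\sigma$ be a local section of $X^{\vs}\to B$.
\begin{enumerate}[(i)]
\item Locally on $B$, evaluating along $\sigma$ suitable derivatives of order at most $n$ gives an isomorphism $\sigma^{-1}\mathscr{S}\cong\OO_B^{\oplus 2^n}$.
\item The sheaf $\mathscr{S}$ is locally constant on each fiber of $X^{\vs}\to B$. Under (i), continuation along a path $\gamma$ in a fiber is given by a matrix $M_\gamma$ of differential operators of possibly infinite order on $B$, whose symbols are entire of order at most $\frac12$.
\end{enumerate}
\end{thm}

Call a solution on all of $X^{\vs}|_U$ \textit{periodic}. The complement of $X^{\vs}$ contains divisors, along which a periodic solution could a priori have arbitrary singularities. We show that at most one of them matters. If $r=2$ and $g-d$ is even, let $\Sigma\subset X$ be the divisor of bundles having a line subbundle $L$ with $d-2\deg L\leq g-2$.

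\begin{thm}\label{thm:periodic}
Let $r=2$, and let $\psi$ be a periodic solution over a connected open set $U\subseteq B$.
\begin{enumerate}[(i)]
\item If $g-d$ is odd, then $\psi$ extends to a nonabelian theta function.
\item If $g-d$ is even, then $\psi$ extends holomorphically to the complement of $\Sigma$. Either it is a nonabelian theta function, or it has a pole of order exactly $\frac{k(g-2)}{2}$ along $\Sigma$.
\end{enumerate}
\end{thm}

Poles do occur (Proposition \ref{prop:sharp}). They are detected by finitely many residue operators $R_\beta$, which are of the same type as the $M_\gamma$ and are defined in \eqref{eq:residue}. This yields the analogue of Sato's theorem.

\begin{thm}\label{thm:main}
Let $r=2$. There is a dense Zariski open subset of the moduli space of curves with the following property. Let $\tau_0\in B$ lie over it, let $\sigma$ be a local section of $X^{\vs}\to B$ at $\tau_0$, and let $\gamma_1,\dots,\gamma_p$ generate $\pi_1(X^{\vs}_{\tau_0},\sigma(\tau_0))$. Near $\tau_0$, Theorem \ref{thm:cauchy}(i) identifies the sheaf of nonabelian theta functions with the sheaf of solutions $u\in\OO_B^{\oplus 2^n}$ of the finite system
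\[
M_{\gamma_1}u=\dots=M_{\gamma_p}u=u,
\]
to which the equations $R_\beta u=0$ are added when $g-d$ is even.
\end{thm}

In higher rank, the first two of the three properties already fail.

\begin{thm}\label{thm:higher}
Let $r\geq3$, and let $\sigma$ be a local section of $X^{\vs}\to B$ at $\tau_0$. There are nonzero germs of solutions at $\sigma(\tau_0)$ vanishing to arbitrarily high order along $\sigma$. Moreover, $\mathscr{S}$ is not locally constant on any neighborhood of $\sigma(\tau_0)$ in its fiber.
\end{thm}

Theorems \ref{thm:cauchy} and \ref{thm:higher} combine a weighted Cauchy--Kovalevskaya argument with an idea of Drinfeld and Laumon \cite{laumon}: a system with nilpotent characteristic variety has no singularities at very stable bundles. We argue directly in order to obtain the growth of the symbols; see \cite[Ch.~XI]{ks} for the general theory of noncharacteristic systems.

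The bulk of the work is in Theorem \ref{thm:periodic}. The divisors in the complement of $X^{\vs}$ were described by Pal--Pauly \cite{pp}. In genus two, the singularities of Hecke eigensheaves along them were studied by Donagi--Pantev--Simpson \cite{dps}. We know of no earlier result on removing singularities of solutions of Hitchin's heat equation along these divisors. We show that a pole would force a certain symmetric determinant to be a square, which happens only when the matrix is empty.

After fixing notation in \S\ref{sec:background}, we prove Theorems \ref{thm:cauchy} and \ref{thm:higher} in \S\ref{sec:cauchy}. The determinant is computed in \S\ref{sec:nilp}, and two local statements on poles are proved in \S\ref{sec:poles}. Theorem \ref{thm:periodic} follows in \S\ref{sec:periodic} and Theorem \ref{thm:main} in \S\ref{sec:equations}. The limits of the results are discussed in \S\ref{sec:final}.

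\section{Heat operators and local operators}\label{sec:background}

This section collects the results quoted from the literature and defines the class of operators in Theorem \ref{thm:cauchy}. Sheaves are taken in the analytic topology, and $K$ denotes the canonical bundle of a curve $C$.

\subsection{Moduli of bundles}\label{sec:moduli}
The map $\pi\colon X\to B$ is smooth, with irreducible fibers of dimension $(r^2-1)(g-1)$. The vertical cotangent space at a bundle $E$ is the space $H^0(\End_0E\otimes K)$ of trace-free Higgs fields.

Each fiber $X_\tau$ is open, with complement of codimension at least two, in a locally factorial projective variety $\overline{X}_\tau$ with Picard group $\mathbb{Z}$ \cite{dn}. The level is normalized by $\Theta_k^{2r}\cong K_{X/B}^{-k}$. Thus $k$ is even when $(r,d)=(2,1)$.

Let $r=2$, and let $g-d$ be even. Then $\Sigma_\tau$ is an irreducible hypersurface in $X_\tau$, and its general member has exactly one line subbundle $L$ with $d-2\deg L=g-2$ \cite[\S3]{ln}.

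\subsection{Hitchin's heat equation}\label{sec:heat}
Let $\tau_1,\dots,\tau_n$ be coordinates on $B$. Their Kodaira--Spencer classes $\mu_i$ form a basis of $H^1(K^{-1})$.

\begin{theorem}[Hitchin \cite{hit90}; see also \cite{vgdj,bbmp}]\label{thm:hitchin}
There are differential operators $D_1,\dots,D_n$ on $\Theta_k$ with the following properties.
\begin{enumerate}[(i)]
\item In local coordinates $(x,\tau)$ and a local frame of $\Theta_k$, one has $D_i=\partial_{\tau_i}+\Delta_i$, where $\Delta_i$ is a vertical operator of order two.
\item The symbol $Q_i$ of $\Delta_i$ is a nonzero constant times the function $(E,\phi)\mapsto\langle\mu_i,\tr\phi^2\rangle$.
\item The commutators $[D_i,D_j]$ are functions on $B$.
\end{enumerate}
\end{theorem}

Part (iii) is the form in which the projective flatness of Hitchin's connection is proved. By the Jacobi identity, the commutators define a closed two-form on $B$. After adding functions on $B$ to the $D_i$, we may and do assume that they commute. The sheaf $\mathscr{S}$ is their common kernel.

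\subsection{Very stable bundles}\label{sec:vs}
A stable bundle is \textit{very stable} if it has no nonzero nilpotent Higgs field. The complement of $X^{\vs}$ is a closed analytic subset of $X$ containing no fiber \cite{laumon}.

At a very stable bundle, the components of the Hitchin map \cite{hit87} are homogeneous polynomials on the cotangent space with no common zero but the origin. Their number equals the dimension, so they form a system of parameters. Hence $Q_1,\dots,Q_n$ are part of a system of parameters, and they are a full system exactly when $r=2$.

\subsection{Local operators}
Write $\|u\|_{\tau,\epsilon}$ for the supremum of $|u|$ on the closed polydisc with center $\tau$ and radius $\epsilon$.

\begin{definition}
A $\C$-linear map of sheaves $P\colon\OO_B\to\OO_B$ has \textit{growth $\frac12$} if, locally uniformly in $\tau$, there is a constant $C$ such that
\begin{equation}\label{eq:growth}
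|Pu(\tau)|\leq Ce^{C/\epsilon}\,\|u\|_{\tau,\epsilon}
\end{equation}
for all small $\epsilon>0$ and all $u$ holomorphic near the closed polydisc.
\end{definition}

These maps are closed under composition, and they include the differential operators of finite order. Applying \eqref{eq:growth} to Taylor series gives
\[
P=\sum_\beta c_\beta(\tau)\,\partial_\tau^\beta,\qquad |c_\beta|\leq Ce^{C/\epsilon}\,\frac{\epsilon^{|\beta|}}{\beta!}.
\]
The choice $\epsilon=1/|\beta|$ yields $|c_\beta|\leq C_1^{|\beta|+1}/(|\beta|!)^2$. Thus $P$ is a differential operator of possibly infinite order, and its symbol is bounded by $C_2\exp(C_2|\eta|^{1/2})$.

\section{The Cauchy problem at a very stable bundle}\label{sec:cauchy}

We rewrite the heat equation as an evolution equation in the bundle variables, and we solve it by iteration.

\subsection{A first order system}
Let $\sigma$ be a local section of $X^{\vs}\to B$ at $\tau_0$. Choose a frame of $\Theta_k$ and fiber coordinates $x=(x',x'')$ such that $x'\in\C^n$ and $\sigma=\{x=0\}$. Let $(\xi',\xi'')$ be the dual coordinates. By \S\ref{sec:vs}, after a linear change of $x$, the polynomials $Q_1,\dots,Q_n,\xi''$ form a system of parameters at $\sigma(\tau_0)$. The variables $x''$ are absent exactly when $r=2$.

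Let $\mathscr{R}\subset\DD_X$ be the subring generated by $\OO_X$, the $\partial_\tau$, and the $\partial_{x''}$. Give $\partial_\tau$ weight two and $\partial_{x''}$ weight one.

\begin{lemma}\label{lem:system}
Near $\sigma(\tau_0)$ there are vertical operators $P_1=1,P_2,\dots,P_{2^n}$ of orders $d_a\leq n$, and matrices $A_1,\dots,A_n$ over $\mathscr{R}$, such that:
\begin{enumerate}[(i)]
\item the $(a,b)$ entry of each $A_j$ has weight at most $1+d_a-d_b$;
\item the operators $\partial_{x'_j}-A_j$ commute;
\item the map $\psi\mapsto\Psi=(P_a\psi)_a$ identifies $\mathscr{S}$ with the sheaf of solutions of
\begin{equation}\label{eq:system}
\partial_{x'_j}\Psi=A_j\Psi\qquad (1\leq j\leq n).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
At $\sigma(\tau_0)$, the ring $\C[\xi]$ is free over $\C[Q,\xi'']$, with a homogeneous basis whose Hilbert series is $(1+t)^n$. By Nakayama's lemma the same elements generate at nearby points, and they remain a basis there since the rank is still $2^n$. Let the $P_a$ be vertical operators with these symbols.

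The monomials in the commuting operators $D_i$ form a basis of $\DD_X$ as a left $\DD_{X/B}$-module. Hence
\[
\mathscr{N}:=\DD_X\Big/\sum_i\DD_XD_i\;\cong\;\DD_{X/B}.
\]
Filter $\mathscr{N}$ by the order of vertical operators. The operator $\partial_{\tau_i}$ acts by $P\mapsto[\partial_{\tau_i},P]-P\Delta_i$. It raises the order by two, and it multiplies symbols by $-Q_i$. It follows that $\mathscr{N}$ is a filtered free $\mathscr{R}$-module with basis $(P_a)$.

Define $A_j$ by $\partial_{x'_j}P_a=\sum_b(A_j)_{ab}P_b$ in $\mathscr{N}$. Then (i) holds, and (ii) follows from $[\partial_{x'_j},\partial_{x'_l}]=0$ by freeness. A section of $\mathscr{S}$ is a $\DD_X$-linear map $\mathscr{N}\to\OO_X$, that is, an $\mathscr{R}$-linear map commuting with the $\partial_{x'_j}$. This gives (iii).
\end{proof}

\subsection{Solving the system}

\begin{proposition}\label{prop:solve}
\begin{enumerate}[(i)]
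\item For each holomorphic germ $u(x'',\tau)$ with values in $\C^{2^n}$, the system \eqref{eq:system} has a unique germ of solution with $\Psi|_{x'=0}=u$.
\item Let $r=2$. Suppose Lemma \ref{lem:system} holds on $\Omega\times U$, where $\Omega\ni0$ is open and convex. For every open $U'\subseteq U$ and every $u\in\OO(U')^{\oplus 2^n}$, the solution exists on all of $\Omega\times U'$. The map $u\mapsto\Psi(x,\cdot)$ satisfies \eqref{eq:growth}, locally uniformly in $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A(s)=\sum_jx'_jA_j(sx')$, and consider the series
\begin{equation}\label{eq:dyson}
\Psi=\sum_{\ell\geq0}\ \int_{1\geq s_1\geq\dots\geq s_\ell\geq0}A(s_1)\cdots A(s_\ell)\,u\;ds.
\end{equation}
An entry of $A(s_1)\cdots A(s_\ell)$ is a sum of at most $2^{n\ell}$ products of $\ell$ operators of bounded order. In each product, the weights add up to at most $\ell+n$ by Lemma \ref{lem:system}(i). Apply Cauchy's inequality to each factor, shrinking the radius in $(x'',\tau)$ by $\epsilon/\ell$ each time, where $\epsilon\leq 1$. For $\ell\geq1$, the $\ell$-th term of \eqref{eq:dyson} is then at most
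\[
\frac{(C|x'|)^\ell}{\ell!}\left(\frac{\ell}{\epsilon}\right)^{\kappa(\ell+n)}
\]
times the supremum of $|u|$ on the polydisc of radius $\epsilon$. Here $\kappa=1$ in general. When $r=2$ one may take $\kappa=\frac12$, since only the derivatives $\partial_\tau$ occur.

For $\kappa=1$, the series converges when $|x'|$ is small compared with $\epsilon$. For $\kappa=\frac12$, it converges for every $\epsilon>0$, and the sum of the bounds is at most
\[
\epsilon^{-n/2}\sum_\ell\frac{C_1^\ell\,\epsilon^{-\ell/2}}{\sqrt{\ell!}}\leq C_2e^{C_2/\epsilon}.
\]
The same estimate shows that a solution of $dF/ds=A(s)F$ with $F(0)=0$ vanishes. This proves uniqueness.

It remains to check \eqref{eq:system}. Put $G_j=(\partial_{x'_j}-A_j)\Psi$. By construction $\sum_jx'_jG_j=0$. Apply $\partial_{x'_l}-A_l$ to this identity and use Lemma \ref{lem:system}(ii). One finds that $F(s)=sG_l(sx')$ satisfies $dF/ds=A(s)F$ and $F(0)=0$. Hence $G_l=0$.
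\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Part (i) is Lemma \ref{lem:system} together with Proposition \ref{prop:solve}(i).

For (ii), cover $\gamma$ by finitely many charts $\Omega\times U$ as in Proposition \ref{prop:solve}(ii). Such a chart can be centered at any section $\sigma'$ through it, by the substitution $x\mapsto x-\sigma'(\tau)$. This leaves the vertical operators $P_a$ unchanged. After shrinking $U$, the new chart contains any prescribed compact subset of the old fiber. Thus each germ of solution extends uniquely along $\Omega$, which proves local constancy.

The Cauchy data along a second section in the chart are derivatives of $\psi$ of finite order, evaluated on that section. By Proposition \ref{prop:solve}(ii), they are obtained from $u$ by operators of growth $\frac12$. The matrix $M_\gamma$ is a finite composition of such maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
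There is now at least one variable $x''_1$. By the filtered freeness of $\mathscr{N}$, each $\partial_x^\beta\psi$ is obtained from $\Psi$ by operators in $\mathscr{R}$ of weight at most $|\beta|$. Hence the solution with data $u=((x''_1)^\ell,0,\dots,0)$ is nonzero and vanishes to order $\ell$ along $\sigma$.

For small $c\neq0$, the germ with data $u=((x''_1-c)^{-1},0,\dots,0)$ cannot be continued along the $x''_1$-axis to the point $x''_1=c$. As $c$ is arbitrarily small, the second statement follows.
\end{proof}

\section{Nilpotent Higgs fields and a symmetric determinant}\label{sec:nilp}

From now on $r=2$, so that $\dim X=2n$. We recall the standard parametrization of the nilpotent cone (compare \cite{laumon,pp}), and we compute the ramification of its projection to $X$.

\subsection{The parametrization}\label{sec:param}
A Higgs field $\phi$ is nilpotent exactly when all $Q_i(\phi)$ vanish. If $\phi\neq0$, its kernel is a line subbundle $L\subset E$. Put
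\[
N=\mathrm{Hom}(E/L,L),\qquad\delta=-\deg N=d-2\deg L.
\]
Stability gives $\delta>0$. The field $\phi$ is a section of $K\otimes N$, whose divisor $Z$ has degree $j=2g-2-\delta$. Thus $\phi$ identifies $N$ with $K^{-1}(Z)$, and the extension class of $E$ becomes a vector
\[
e\in V:=H^1(K^{-1}(Z)),\qquad\dim V=\delta+g-1.
\]

The triples $(\tau,Z,L)$ form a finite \'etale cover of the relative $j$-th symmetric product, and the spaces $V$ form a vector bundle on this cover. Let $\Lambda_\delta$ be the open subset of its total space where $E$ is stable. It is smooth over $B$ and has dimension $2n$. The finitely many $\Lambda_\delta$ parametrize the nonzero nilpotent Higgs fields bijectively.

Write $\nu\colon\Lambda_\delta\to X$ for the projection. The action $\phi\mapsto t\phi$ of $\C^*$ is given by $e\mapsto t^{-1}e$. Let $\mathbf{e}$ be the vector field generating it. The \textit{degree} of a homogeneous section will always refer to this action.

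\begin{lemma}\label{lem:fiber}
Let $V^s\subset V$ be the locus of stable extensions.
\begin{enumerate}[(i)]
\item The complement of $V^s$ has codimension at least two.
\item The pull-backs of $K_X^{-1}$ and $\Theta_k$ to $\mathbb{P}(V^s)$ are $\OO(2\delta)$ and $\OO(k\delta/2)$.
\item Along $V^s$, the Hamiltonian vector fields of the $Q_i$ on $T^*_{X/B}$ are induced by constant vector fields $H_i$ on $V$, and these span $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $E$ is not stable, then $(E/L)(-Z')$ lifts to $E$ for some effective divisor $Z'$ of degree at most $\delta/2$. So $e$ lies in the kernel of $H^1(N)\to H^1(N(Z'))$, which has dimension at most $\deg Z'$. Such classes form a set of dimension at most $\delta$, hence of codimension at least $g-1\geq2$.

(ii) For the universal extension on $C\times\mathbb{P}(V)$, the bundle $\End_0E$ has a filtration with quotients $N(1)$, $\OO$, and $N^{-1}(-1)$. Therefore $\det H^1(\End_0E)$ has degree $\chi(N^{-1})-\chi(N)=2\delta$. The second claim follows from $\Theta_k^4\cong K_{X/B}^{-k}$ and (i).

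(iii) The tangent space to $T^*X_\tau$ at $(E,\phi)$ is the first hypercohomology of the complex $\mathrm{ad}\,\phi\colon\End_0E\to\End_0E\otimes K$, and the symplectic form is given by Serre duality \cite{br}. The differential of $\tr\phi^2$ is induced by $\dot\phi\mapsto2\tr(\phi\dot\phi)$. Dually, the Hamiltonian field of $Q_i$ is a nonzero constant times the image of $\mu_i$ under $\phi\colon K^{-1}\to\End_0E$.

This map factors through $N$. Classes in $H^1(N)$ give the variations of $e$ with $(Z,L)$ fixed. Finally, $H^1(K^{-1})\to H^1(K^{-1}(Z))$ is surjective and does not depend on $e$.
\end{proof}

\subsection{The ramification of $\nu$}\label{sec:ram}
Let $\mathfrak{b}\subset\End_0E$ be the subsheaf preserving $L$. Deformations of the pair $L\subset E$ on a fixed curve are given by $H^1(\mathfrak{b})$, and there is an exact sequence
\begin{equation}\label{eq:les}
0\to H^0(N^{-1})\to H^1(\mathfrak{b})\to H^1(\End_0E)\to H^1(N^{-1})\to0.
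\end{equation}
Since $\tr(\phi\,\mathfrak{b})=0$, the covector $\phi$ kills the vertical part of the image of $d\nu$. As $\Lambda_\delta$ is smooth over $B$, it extends uniquely to a covector $\xi\in T^*X$ which kills the whole image. This defines a holomorphic, injective, $\C^*$-equivariant map $\xi\colon\Lambda_\delta\to T^*X$.

The map $d\nu\colon T\Lambda_\delta/\C\mathbf{e}\to\ker\xi$ is a map of bundles of rank $2n-1$. Using $\mathbf{e}$ and $\xi$ to trivialize the remaining lines, we regard its determinant as a section
\[
\rho\in H^0\left(\Lambda_\delta,\,K_{\Lambda_\delta}\otimes\nu^*K_X^{-1}\right).
\]
Where $\rho\neq0$, the map $\xi$ is locally an isomorphism onto the conormal bundle of a smooth hypersurface $f=0$. In coordinates $(f,y)$ on $X$, with $\xi=\lambda\,df$, one has
\begin{equation}\label{eq:rho}
\rho=\lambda^{-2}\,d\lambda\,dy\otimes(df\,dy)^{-1}.
\end{equation}

\begin{proposition}\label{prop:det}
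\begin{enumerate}[(i)]
\item If $\delta<g-2$, then $\rho=0$.
\item If $\delta\geq g-2$ and $Z$ is general, then $\rho|_{V^s}$ is a nowhere vanishing section times the determinant of the symmetric form
\[
q_e(b,b')=\langle e,\phi\,b\,b'\rangle
\]
on the space $H^0(N^{-1})$ of dimension $\delta-g+2$.
\item In (ii), $\det q_e$ is a nonzero polynomial in $e$. If $\delta>g-2$, it vanishes to odd order along some divisor in $V^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Here $j>g$, so $h^0(K\otimes N)\geq2$. Varying $\phi$ with $L\subset E$ fixed shows that the fibers of $\nu$ have dimension at least two at every point.

(ii) Here $j\leq g$, so a general $Z$ has $h^0(Z)=1$. Riemann--Roch gives $h^0(N^{-1})=h^1(Z)=\delta-g+2$. The source and target of $d\nu$ surject compatibly onto $TB$, so it suffices to work on a fixed curve.

The space $H^1(N^{-1})$ is dual to $\C\phi$. By \eqref{eq:les}, the target of $d\nu$ is $H^1(\mathfrak{b})/H^0(N^{-1})$. The Abel--Jacobi map is a local embedding at $Z$, with normal space $H^1(K\otimes N)$. Hence the source of $d\nu$ is the kernel of the surjection
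\[
H^1(\mathfrak{b})\to H^1(\OO)\xrightarrow{\ \phi\ }H^1(K\otimes N)=H^0(N^{-1})^*.
\]
All these spaces form vector bundles on $V^s$. Up to a unit, $\rho$ is therefore the determinant of the restriction of this surjection to $H^0(N^{-1})$. The composite $H^0(N^{-1})\to H^1(\mathfrak{b})\to H^1(\OO)$ is the cup product with $e$, up to a nonzero constant. This gives $q_e$.

(iii) Put $h=\delta-g+2$. Choose $h$ points of $C\setminus Z$ which impose independent conditions on $H^0(N^{-1})$. Let $e_1,\dots,e_h\in V=H^0(K\otimes N^{-1})^*$ be evaluations at these points. For $e=\sum t_ie_i$, one has $\det q_e=c\,t_1\cdots t_h$ with $c\neq0$.

Thus $\det q_e$ is nonzero, and it is not a square when $h>0$. In that case it has an irreducible factor of odd multiplicity. The zero set of this factor meets $V^s$ by Lemma \ref{lem:fiber}(i).
\end{proof}

\section{Intermezzo on poles}\label{sec:poles}

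The first statement below excludes essential singularities, and the second one constrains the leading coefficient of a pole. Throughout, $(f,y)$ are local coordinates on $X$, and $\theta=f\partial_f$.

\subsection{Fuchsian equations}
The following lemma belongs to the theory of Fuchsian partial differential equations; see \cite{tahara}. We include a proof, as we need no condition on the exponent.

\begin{lemma}\label{lem:fuchs}
Let $P=\theta(\theta-\alpha(y))+fP'$, where $P'$ is a polynomial of degree at most two in $\theta$ and $\partial_y$, and all coefficients are holomorphic. Let $\psi$ be holomorphic off $\{f=0\}$, with $P\psi=0$. Then $\psi$ is meromorphic. If it has a pole of order $m>0$, then $\alpha=-m$.
\end{lemma}

\begin{proof}
Expand $\psi=\sum_{s\in\mathbb{Z}}a_s(y)f^{-s}$ and $fP'=\sum_{i\geq1}f^iP'_i(y,\theta,\partial_y)$. The equation reads
\begin{equation}\label{eq:rec}
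s(s+\alpha)\,a_s=-\sum_{i\geq1}P'_i(y,-s-i,\partial_y)\,a_{s+i}.
\end{equation}
After rescaling $y$, everything is holomorphic near the closed polydisc of radius $2$. Write $\|\cdot\|_t$ for the supremum on the polydisc of radius $t$. The coefficients of $P'_i$ are bounded by $C^i$. For every $0<\epsilon<1$, one has $\|a_s\|_2\leq C_\epsilon\,\epsilon^s$ for all $s\geq0$.

Let $s>2\|\alpha\|_2$, let $\ell\geq1$, and let $t+1/\ell\leq2$. Cauchy's inequality and \eqref{eq:rec} give
\[
\|a_s\|_t\leq\left(1+\frac{\ell}{s}\right)^2\sum_{i\geq1}C_1^i\,\|a_{s+i}\|_{t+1/\ell},
\]
with $C_1$ independent of $s$, $t$, and $\ell$. Iterate this $\ell$ times, starting from $t=1$. The index increases at each step, and $\prod_{i=1}^\ell(1+\ell/i)=\binom{2\ell}{\ell}\leq4^\ell$. Hence
\[
\|a_s\|_1\leq C_\epsilon\Big(16\sum_{i\geq1}(C_1\epsilon)^i\Big)^{\ell}.
\]
Fix a small $\epsilon$ and let $\ell\to\infty$. This gives $a_s=0$ for all large $s$. The last claim is \eqref{eq:rec} with $s=m$.
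\end{proof}

\subsection{The transport equation}
Let $P$ be a second order operator on $\Theta_k$ whose principal symbol $p_2$ vanishes on a smooth conic Lagrangian $\Lambda\subset T^*X$. In local coordinates and a local frame, write $p_2+p_1+p_0$ for its full symbol, and put
\[
H=\sum_i\left(\frac{\partial p_2}{\partial\xi_i}\,\partial_{x_i}-\frac{\partial p_2}{\partial x_i}\,\partial_{\xi_i}\right),\qquad
p_{\mathrm{sub}}=p_1-\frac12\sum_i\frac{\partial^2p_2}{\partial x_i\partial\xi_i}.
\]
The formula $\nabla_P=\mathrm{Lie}_H+2p_{\mathrm{sub}}$, applied to top forms on $\Lambda$, defines a first order operator on
\[
\mathscr{F}:=K_\Lambda\otimes\nu^*\left(K_X^{-1}\otimes\Theta_k^2\right)
\]
which is independent of the choices; here $\nu$ is the projection to $X$. This is the operator induced on squares by the usual transport operator on half-forms \cite[\S5]{dh}, \cite[\S3]{skko}. It raises the degree of homogeneous sections by one.

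Suppose $\Lambda$ is the conormal bundle of $\{f=0\}$, with fiber coordinate $\lambda$. Let $\psi=a(y)f^{-m}+O(f^{1-m})$ with $m>0$. Then $a\lambda^m$ is a section of $\nu^*\Theta_k$ which does not depend on the choice of $f$. Put
\begin{equation}\label{eq:omega}
\omega_\psi=(a\lambda^m)^2\,\rho,
\end{equation}
with $\rho$ as in \eqref{eq:rho}. This is a section of $\mathscr{F}$ of degree $2m-1$.

\begin{lemma}\label{lem:transport}
The pole of $P\psi$ has order at most $m$ if and only if $\nabla_P\,\omega_\psi=0$.
\end{lemma}

\begin{proof}
Since $p_2(df)$ vanishes on $\{f=0\}$, one can write
\begin{equation}\label{eq:normal}
P=c\,f\partial_f^2+2\,(v\cdot\partial_y)\,\partial_f+b\,\partial_f+(\text{terms without }\partial_f).
\end{equation}
Then $P\psi=-m\,T(a)f^{-m-1}+O(f^{-m})$, where
\[
T(a)=2\,v\cdot\partial_ya+\big(b-(m+1)c\big)a
\]
and the coefficients are evaluated at $f=0$. On $\Lambda$, one has
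\begin{equation}\label{eq:H}
H=2\lambda\,v\cdot\partial_y-c\lambda^2\partial_\lambda,\qquad p_{\mathrm{sub}}=\lambda\,(b-c-\mathrm{div}_y\,v).
\end{equation}
Applying $\nabla_P$ to $a^2\lambda^{2m-2}d\lambda\,dy$ gives $2a\,T(a)\,\lambda^{2m-1}d\lambda\,dy$, and the statement follows.
\end{proof}

\section{Periodic solutions}\label{sec:periodic}

We solve the transport equations along the spaces $V^s$, and we compare the answer with Proposition \ref{prop:det}.

\subsection{Transport along extensions}
Let $\delta\geq g-2$. On the dense open set $\{\rho\neq0\}\subset\Lambda_\delta$, the map $\xi$ is a Lagrangian immersion on which the symbols of the $D_i$ vanish. Their Hamiltonian fields there are the fields $H_i$ of Lemma \ref{lem:fiber}(iii).

Both $H_i$ and $\xi$ are holomorphic on all of $\Lambda_\delta$. Hence the local formulas for $\nabla_{D_i}$ define holomorphic operators $\nabla_i$ on $\mathscr{F}$ over all of $\Lambda_\delta$. As the $H_i$ are tangent to the spaces $V^s$, the $\nabla_i$ act on each $\mathscr{F}|_{V^s}$.

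\begin{lemma}\label{lem:flat}
The bundle $\mathscr{F}|_{V^s}$ has a nowhere vanishing section $\omega_0$ of degree $(k+1)\delta-g+1$. On a connected open subset of $V^s$, the sections killed by all $\nabla_i$ are exactly the constant multiples of $\omega_0$.
\end{lemma}

\begin{proof}
A constant volume form on $V$ gives a frame of $K_{\Lambda_\delta}|_{V^s}$ of degree $-(\delta+g-1)$. By Lemma \ref{lem:fiber}(ii), the other factor of $\mathscr{F}$ is the pull-back of $\OO((k+2)\delta)$. A power of the tautological section gives a frame of it of degree $(k+2)\delta$. Let $\omega_0$ be the product of the two frames.

The function $\nabla_i\omega_0/\omega_0$ has degree one, so it is homogeneous of degree $-1$ in $e$. It extends holomorphically to $V$ by Lemma \ref{lem:fiber}(i), hence it vanishes. Therefore $\nabla_i(h\omega_0)=H_i(h)\,\omega_0$ for every function $h$. The claim follows, since the $H_i$ span $V$.
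\end{proof}

\subsection{Removing singularities}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By Hartogs' theorem, it suffices to consider an irreducible hypersurface $W\subset X|_U\setminus X^{\vs}$ across which $\psi$ does not extend. Let $W^\circ\subset W$ be the set of points lying on no other component of $X\setminus X^{\vs}$ and at which $W$ is smooth over $B$. Since $W$ contains no fiber, $W^\circ$ is dense and connected.

Let $f$ be a local equation of $W^\circ$. By the identity theorem for Laurent coefficients, a bound on the pole order of $\psi$ near one point of $W^\circ$ holds along all of $W^\circ$.

\smallskip
\textit{The conormal vectors of $W$ are nilpotent.}
Suppose that $Q_i(df)\neq0$ at some point of $W^\circ$. Up to a unit, $f^2D_i$ then has the form of Lemma \ref{lem:fuchs} with $\alpha=1$, and $\psi$ extends. So the vertical part of $df$ is a nonzero nilpotent Higgs field at every point of $W^\circ$.

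The conormal bundle of $W^\circ$ has dimension $2n$. Off the zero section, its image in $T^*_{X/B}$ is covered by the finitely many $\Lambda_\delta$. Hence a nonempty open subset of some connected component $\Lambda$ of some $\Lambda_\delta$ maps into it.

By the identity theorem, $\nu(\Lambda)\subseteq W$, and $\xi$ maps $\Lambda^\circ:=\Lambda\cap\nu^{-1}(W^\circ)$ into the conormal bundle. This map is injective and the dimensions agree, so it is an open embedding. In particular $\rho\neq0$ on $\Lambda^\circ$, and Proposition \ref{prop:det}(i) gives $\delta\geq g-2$.

\smallskip
\textit{The singularity is a pole.}
The field $\mathbf{e}=\lambda\partial_\lambda$ is tangent to the spaces $V^s$. By Lemma \ref{lem:fiber}(iii), there are local holomorphic functions $c_i(y)$ such that $\sum c_iH_i=-\lambda^2\partial_\lambda$.

Write $P=\sum c_iD_i$ in the form \eqref{eq:normal}. By \eqref{eq:H}, one has $v=0$ and $c=1$ on $W$. Hence $fP$ has the form of Lemma \ref{lem:fuchs}. So $\psi$ has a pole of finite order $m>0$ along $W$, with leading coefficient $a\neq0$.

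\smallskip
\textit{The pole lies along $\Sigma$.}
By Lemma \ref{lem:transport}, the section $\omega_\psi$ is killed by all $\nabla_i$ on $\Lambda^\circ$. Choose a general fiber $V^s\subset\Lambda$. The set $V^s\cap\Lambda^\circ$ is the complement of a proper analytic subset, hence it is connected. On it, Lemma \ref{lem:flat} gives
\begin{equation}\label{eq:key}
(a\lambda^m)^2\,\rho=c_0\,\omega_0\qquad\text{with }c_0\in\C^*.
\end{equation}

The section $a\lambda^m$ is single-valued, and its square is meromorphic on $V^s$. So it is itself meromorphic on $V^s$. Since $\omega_0$ has no zeros, \eqref{eq:key} shows that $\rho$ has even order along every divisor of $V^s$. Proposition \ref{prop:det}(iii) now forces $\delta=g-2$.

As $\delta\equiv d\pmod 2$, the number $g-d$ is even, and $W=\Sigma|_U$. Finally, comparing degrees in \eqref{eq:key} gives
\[
2m-1=(k+1)(g-2)-g+1,
\]
that is, $m=\frac{k(g-2)}{2}$.
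\end{proof}

\subsection{Periodic solutions with poles}
The exception in Theorem \ref{thm:periodic}(ii) cannot be dropped.

\begin{proposition}\label{prop:sharp}
For $g=3$, $d=1$, and $k=2$, there are periodic solutions with a simple pole along $\Sigma$.
\end{proposition}

\begin{proof}
Here $X$ is smooth and projective over $B$. Put $\Theta=\Theta_2$, so that $K_{X/B}\cong\Theta^{-2}$. Let $Y$ be the family of pairs $L\subset E$ with $\delta=1$. Every such nonsplit extension is stable, so $Y$ is a $\mathbb{P}^2$-bundle over a relative Picard variety. The projection $\nu\colon Y\to\Sigma$ is proper, and it is birational by \S\ref{sec:moduli}.

By \eqref{eq:les}, the map $\nu$ is an immersion outside the locus $H^0(N^{-1})\neq0$, which has codimension two in $Y$. Let $X_0\subset X$ be the complement of the image of this locus. Then $X\setminus X_0$ has codimension at least three, and its preimage in $Y$ has codimension at least two.

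Locally on $X_0$, the divisor $\Sigma$ is a union of distinct smooth branches $f_b=0$. Let $\mathscr{E}$ be the sheaf on $X_0$ of meromorphic sections of $\Theta$ which are locally of the form $a_0+\sum_ba_b/f_b$, with holomorphic $a_0$ and $a_b$. Taking residues gives an exact sequence on $X_0$:
\[
0\to\Theta\to\mathscr{E}\to\nu_*\left(K_{Y/B}\otimes\nu^*\Theta^3\right)\to0.
\]

By Lemma \ref{lem:fiber}(ii), the bundle $K_{Y/B}\otimes\nu^*\Theta^3$ is trivial on the planes. So it descends to a line bundle $G$ on the Picard variety. On each fiber, Kawamata--Viehweg vanishing shows that no twist of $G$ by $\mathrm{Pic}^0$ has higher cohomology. Some twist of any line bundle on an abelian variety has nonzero cohomology, hence $h^0(G)=\chi(G)>0$.

Also $H^1(X_\tau,\Theta)=0$ by Kodaira vanishing. In view of the two codimension bounds, $\pi_*\mathscr{E}$ is a vector bundle on $B$ of rank larger than that of $\pi_*\Theta$.

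Let $\psi$ be a section of $\pi_*\mathscr{E}$, and form $\omega_\psi$ with $m=1$. On a general $V^s=V\setminus\{0\}$, this is a holomorphic section of degree one. The section $\omega_0$ also has degree one, so their ratio is constant. By Lemmas \ref{lem:flat} and \ref{lem:transport}, each $D_i(a_b/f_b)$ has at most a simple pole.

Thus the $D_i$ preserve $\pi_*\mathscr{E}$ and define a flat connection on it. Its flat sections are periodic solutions, and they do not all lie in $\pi_*\Theta$.
\end{proof}

\section{The local equations}\label{sec:equations}

It remains to translate Theorem \ref{thm:periodic} into equations for the Cauchy data.

\subsection{General curves}
The loci $X^{\vs}$ and $\Sigma$ come from algebraic families over an \'etale cover of the moduli stack of curves. Hence the following hold over a dense Zariski open set of curves.
\begin{enumerate}[(a)]
\item The map $X^{\vs}\to B$ is a topological fiber bundle \cite[Cor.~5.1]{verdier}.
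\item If $g-d$ is even, each fiber contains a point at which $\Sigma$ is smooth over $B$ and which lies on no other component of $X\setminus X^{\vs}$.
\end{enumerate}
This is the open set in Theorem \ref{thm:main}. Fix $\tau_0$ over it, and fix $\sigma$.

\subsection{The residue operators}
Let $g-d$ be even, and put $m=\frac{k(g-2)}{2}$. At a point as in (b) over $\tau_0$, choose a frame of $\Theta_k$ and coordinates $(f,z,\tau)$ such that $\Sigma=\{f=0\}$. Join $\sigma(\tau_0)$ by a path in $X^{\vs}_{\tau_0}$ to a small circle $\{|f|=\epsilon_0,\ z=0\}$.

Given Cauchy data $u$, continue the corresponding solution $\psi$ along the path and once around the circle, and put
\begin{equation}\label{eq:residue}
R_\beta u=\frac{1}{2\pi i}\int_{|f|=\epsilon_0}f^{m-1}\,(\partial_z^\beta\psi)(f,0,\tau)\,df.
\end{equation}
By Proposition \ref{prop:solve}(ii), this is a row of operators of growth $\frac12$.

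We use the indices $|\beta|\leq b_0$, where $b_0$ bounds the degree of the divisor of a nonzero section of $\Theta_k(m\overline{\Sigma}_\tau)|_{\overline{\Sigma}_\tau}$. Degrees are taken with respect to a fixed very ample power of $\Theta_k$. The bound may be chosen independent of $\tau$, since the $\overline{\Sigma}_\tau$ form an algebraic family.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nonabelian theta function is single-valued and holomorphic, so its Cauchy data satisfy the system.

Conversely, by (a), the loops obtained by deforming $\gamma_1,\dots,\gamma_p$ generate the fundamental group of $X^{\vs}_\tau$ for all $\tau$ in a neighborhood $U$ of $\tau_0$. Let $u$ satisfy the system on a connected open set $U'\subseteq U$. For each $\tau\in U'$, Theorem \ref{thm:cauchy} extends the germ defined by $u$ to a section of $\mathscr{S}$ along all of $X^{\vs}_\tau$.

Continuation along a path takes place in finitely many product charts. Hence these sections are locally the restrictions of a single holomorphic solution. They define a periodic solution $\psi$ over $U'$. If $g-d$ is odd, Theorem \ref{thm:periodic}(i) concludes the proof.

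If $g-d$ is even, Theorem \ref{thm:periodic}(ii) and Hartogs' theorem show that each $\psi_\tau$ is a section of $\Theta_k(m\overline{\Sigma}_\tau)$ on $\overline{X}_\tau$. Let $a_\tau$ be its restriction to the irreducible variety $\overline{\Sigma}_\tau$. The equations $R_\beta u=0$ say that $a_\tau$ vanishes to order greater than $b_0$ at a smooth point.

The multiplicity of an effective divisor at a point is at most its degree, so $a_\tau=0$. Thus $\psi$ has no pole of order $m$ along $\Sigma$. By Theorem \ref{thm:periodic}(ii), it is a nonabelian theta function.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Comparison with Hitchin's connection}
Hitchin's connection is itself a system of finite order. To write it down, however, one must already know the spaces $H^0(X_\tau,\Theta_k)$, whose dimension grows with $k$. The system of Theorem \ref{thm:main} has $2^{3g-3}$ unknowns at every level. Its operators are computed by \eqref{eq:dyson} from the heat operators along finitely many paths, and the Verlinde number appears as the dimension of its space of local solutions.

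Theorem \ref{thm:cauchy}(i) also gives a bound which is uniform in $k$: in rank two, a nonzero solution vanishes to order at most $3g-3$ along any very stable section.

\subsection{What remains}
Theorems \ref{thm:cauchy}, \ref{thm:periodic}, and \ref{thm:higher} hold at every curve, whereas Theorem \ref{thm:main} is proved only on a dense Zariski open set of curves. At a special curve, the loops in the fiber need not generate the fundamental groups of the nearby fibers.

We have not determined the dimension of the space of periodic solutions with poles in general. Nor have we found a closed expression for the $M_\gamma$ comparable to the exponentials in \cite{sato,kap}.

\end{document}
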